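\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Maxima of the Q-index: forbidden bipartite and 3-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Q$-index of a graph is the largest eigenvalue of its signless Laplacian. We prove two main results on the graphs of large order $n$ that maximize the $Q$-index subject to a forbidden subgraph.

\medskip
Let $s\geq t-1\geq1$ and $n\geq(1+\varepsilon)2^{t}s$. If $K_{t,s+1}$ is forbidden, then every extremal graph is the join of $K_{t-1}$ and a graph that is $s$-regular, apart from at most one vertex of degree $s-1$. The factor $2^{t}$ is best possible.

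\medskip
If the forbidden graph is not a star and its Tur\'an number is at most $n^{2}/4+o(n^{3/2})$, then every extremal graph is, up to a bounded number of edges, a join of two or three graphs of bounded degree. It is exactly such a join when the forbidden graph is bipartite, or is $3$-chromatic and color-critical.

\medskip
The first result proves the conjecture in [M.A.A. de Freitas, V. Nikiforov, and L. Patuzzi, Maxima of the $Q$-index: graphs with no $K_{s,t}$, \emph{Linear Algebra Appl.} 496 (2016), 381--391].
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The order, size, maximum degree and vertex cover number of $G$ are denoted by $\nu(G)$, $e(G)$, $\Delta(G)$ and $\tau(G)$. A vertex $v$ has neighborhood $\Gamma(v)$ and degree $d(v)$. For $U\subseteq V(G)$, we put $d_{U}(v)=|\Gamma(v)\cap U|$ and $e(U)=e(G[U])$. The join of $X$ and $Y$ is $X\vee Y$, and $T_{2}(n)$ is the balanced complete bipartite graph of order $n$. We put $S_{n,r}=K_{r}\vee\overline{K}_{n-r}$, and $S_{n,r}^{+}$ is $S_{n,r}$ with one more edge. The largest size of an $F$-free graph of order $n$ is $\mathrm{ex}(n,F)$.

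The signless Laplacian $Q(G)$ is the sum of the degree matrix and the adjacency matrix of $G$. Its largest eigenvalue $q(G)$ is the $Q$-index. An $F$-free graph is \emph{$Q$-extremal} if no $F$-free graph of the same order has a larger $Q$-index. The problem of finding these graphs was raised by de Freitas, Nikiforov and Patuzzi \cite{FNP13}. Their conjecture for cycles was proved by Yuan \cite{Yuan} in the odd case and by Nikiforov and Yuan \cite{NY} in the even case: for $r\geq2$ and large $n$, the $Q$-extremal graphs for $C_{2r+1}$ and $C_{2r+2}$ are $S_{n,r}$ and $S_{n,r}^{+}$. In \cite{FNP16}, de Freitas, Nikiforov and Patuzzi asked for general methods and offered the following conjecture as a test case.

\begin{conjecture}\label{con}
Let $s\geq t-1\geq1$ and let $n$ be sufficiently large. Every $K_{t,s+1}$-free graph $G$ of order $n$ satisfies
\begin{equation}
q(G)\leq\frac{n}{2}+s+t-2+\frac{1}{2}\sqrt{(n-2-2s)^{2}+4(t-1)(n-t+1)},\label{FNP}
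\end{equation}
with equality if and only if $G$ is the join of $K_{t-1}$ and an $s$-regular graph.
\end{conjecture}

They proved the case $t=2$.

\begin{theorem}
\cite{FNP16} Conjecture \ref{con} holds for $t=2$ and $n\geq s^{2}+6s+6$.
\end{theorem}

For $t\geq3$, Kong and Wang \cite{KW} obtained the bound $n+O(n^{1-1/t})$, and to our knowledge the conjecture has remained open. We prove it for all $s$ and $t$, in a range of $n$ that is asymptotically best possible for each $t$.

\begin{theorem}\label{Kst}
(i) For every $\varepsilon>0$ there is $n_{0}$ with the following property. Let $s\geq t-1\geq1$ and $n\geq\max\{n_{0},(1+\varepsilon)2^{t}s\}$. Then every $Q$-extremal $K_{t,s+1}$-free graph of order $n$ has the form $K_{t-1}\vee Y$, where
\[
\Delta(Y)\leq s\quad\text{and}\quad e(Y)=\lfloor s(n-t+1)/2\rfloor.
\]
In particular, the conclusion of Conjecture \ref{con} holds for these $n$.

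(ii) If $t\geq2$ is fixed, $n\to\infty$ and $s/n\rightarrow\sigma\in[2^{-t},1]$, then the maximum $Q$-index of a $K_{t,s+1}$-free graph of order $n$ is $(2\sigma^{1/t}+o(1))n$. Hence (\ref{FNP}) fails when $2^{-t}<\sigma<1$.
\end{theorem}

We now turn to an arbitrary fixed graph $F$. For $\chi(F)\geq4$ there are general theorems, asymptotic \cite{ZLS} and exact \cite{ZLL,CJZZ,CJZZh}, in which the $Q$-index follows the number of edges. For $\chi(F)\leq3$ this is no longer so, as the odd cycles show. Here exact results have mostly been obtained one family at a time; besides cycles, examples are friendship graphs \cite{ZHG}, odd wheels \cite{WM} and disjoint triangles \cite{Zeng,CJZ}. The closest general work is that of Byrne, Desai and Tait \cite{BDT}, who transfer extremal graphs close to $K_{r,n-r}$ between the edge problem and spectral problems.

Our second main result describes the $Q$-extremal graphs without assuming that the edge problem has been solved. Put $f=\nu(F)$. For $\chi(F)\leq3$, let $k(F)$ be the least integer $k\geq0$ with $F\subseteq K_{k+1,f,f}$. The condition $\tau(F)\geq2$ below excludes only the subgraphs of stars.

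\begin{theorem}\label{structure}
Let $\tau(F)\geq2$ and $\mathrm{ex}(n,F)\leq n^{2}/4+o(n^{3/2})$. There is a constant $C$ such that every $Q$-extremal $F$-free graph of large order is obtained from a graph
\[
W\vee X\vee Y,\qquad\nu(W)=k(F),\quad\Delta(X)<f,\quad\Delta(Y)<f,
\]
by deleting at most $C$ edges between $X$ and $Y$.
\end{theorem}

If $k(F)=0$, then $W$ is absent. The term $o(n^{3/2})$ cannot be replaced by $O(n^{3/2})$, as we show at the end of the paper.

In the two most studied situations no edges are deleted, and we can say much more about the factors. Call a graph $X$ with at least one vertex \emph{admissible} if $X\vee\overline{K}_{f}$ is $F$-free. Equivalently, $X\vee\overline{K}_{m}$ is $F$-free for every $m$. With $J$ the all-ones matrix, put
\[
c(X)=\lambda_{\max}\left(Q(X)+J\right)-\nu(X).
\]
The next theorem applies to bipartite graphs and, by \cite{Sim68}, to graphs that become bipartite after one edge is deleted.

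\begin{theorem}\label{sparse}
Let $\tau(F)\geq2$ and $\mathrm{ex}(n,F)\leq n^{2}/4+O(1)$. Let $G$ be a $Q$-extremal $F$-free graph of large order $n$. Then either $\tau(F)=2$ and $G$ is complete bipartite, or $G=X\vee Y$, where

(a) $X$ has bounded order and maximizes $c(X)$ among all admissible graphs;

(b) $\Delta(Y)<f$ and $e(Y)>m-f^{2}$, where $m$ is the largest size of a graph $Y^{\prime}$ of order $\nu(Y)$ such that $X\vee Y^{\prime}$ is $F$-free. If $m\leq n/(2f)$, then $e(Y)=m$.
\end{theorem}

For bipartite $F$, admissible graphs have fewer than $f$ vertices. So the candidates for $X$ are found by a finite search, and what remains is an extremal problem for graphs of bounded degree. We do not solve that problem for every $F$, but it is often easy.

\begin{corollary}\label{cover}
Let $\tau(F)=r+1\geq3$, and let some minimum vertex cover of $F$ span at most one edge. Then every $Q$-extremal $F$-free graph of large order is $K_{r}\vee Y$, with $Y$ as in Theorem \ref{sparse}(b). If moreover $F\subseteq S_{n,r}^{+}$, then this graph is $S_{n,r}$.
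\end{corollary}

For large $n$, this contains the theorems of \cite{Yuan,NY} on cycles of length at least five. It also shows that, for fixed $s\geq t-1\geq2$ and large $n$, the bound (\ref{FNP}) survives when an edge is added to the class of size $t$ in the forbidden $K_{t,s+1}$.

In the second situation the $Q$-extremal graph is dense.

\begin{theorem}\label{dense}
Let $r\geq1$. Suppose that, for all large $n$, the graph $K_{r}\vee T_{2}(n-r)$ is the only $F$-free graph of order $n$ with $\mathrm{ex}(n,F)$ edges. Then, for all large $n$, it is the only $Q$-extremal $F$-free graph of order $n$.
\end{theorem}

The case $F=(r+1)K_{3}$ was proved in \cite{Zeng,CJZ}, and an extension to $3$-chromatic color-$(r+1)$-critical graphs was proposed in \cite{CJZ}. Theorem \ref{dense} gives this extension whenever the corresponding edge theorem holds. By the results of Simonovits \cite{Sim74}, it covers disjoint unions of two or more odd cycles, and the dodecahedron.

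\section{Some auxiliary results}

We begin with the counting argument of K\H{o}v\'ari, S\'os and Tur\'an.

\begin{lemma}\label{KST}
\cite{KST} (i) Let $M$ subsets of an $N$-element set have at least $\rho N$ elements each, and let $1\leq r\leq\rho M$. Then some $r$ of them have at least $(\rho-r/M)^{r}N$ common elements.

(ii) For fixed $f$, a $K_{f,f}$-free graph of order at most $n$ has $o(n^{2})$ edges.
\end{lemma}

For (i), note that by convexity the average intersection of $r$ of the sets has at least $N\binom{\rho M}{r}/\binom{M}{r}$ elements.

The following notation is used throughout. For a graph $G$ on a set $V$ of $n$ vertices, put $q=q(G)$ and $y=q-n$, and let $\mathbf{x}$ be a nonnegative unit eigenvector to $q$. Write
\[
x(U)=\sum_{v\in U}x_{v},\qquad x^{2}(U)=\sum_{v\in U}x_{v}^{2},\qquad S=x(V).
\]
All our $Q$-extremal graphs have $y\geq0$, since the star of order $n$ is allowed and has $Q$-index $n$. The eigenequations, together with $x(\Gamma(v))\leq S-x_{v}$, give
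\begin{equation}
(q-d(v))x_{v}=x(\Gamma(v)),\qquad x_{v}\leq\frac{S}{q+1-d(v)},\qquad\sum_{v}d(v)x_{v}=\frac{qS}{2}.\label{eig}
\end{equation}

\begin{lemma}\label{sum}
For nonempty $U\subseteq V$, put $D(U)=\frac{2}{|U|}\sum_{v\in U}d_{U}(v)x_{v}$. Then
\begin{equation}
\frac{y\,x(U)}{|U|}+x(U)\leq x(V\setminus U)+D(U).\label{one}
\end{equation}
If $V=A\cup B\cup Z$ is a partition with $A$ and $B$ nonempty, then
\begin{equation}
y\left(\frac{x(A)}{|A|}+\frac{x(B)}{|B|}\right)\leq2x(Z)+D(A)+D(B).\label{two}
\end{equation}
\end{lemma}

\begin{proof}
For $v\in U$ we have $d(v)\leq n-|U|+d_{U}(v)$, and so
\[
(y+|U|-d_{U}(v))x_{v}\leq x(V\setminus U)+x(\Gamma(v)\cap U).
\]
Summing over $U$ gives (\ref{one}). Adding (\ref{one}) for $A$ and for $B$ gives (\ref{two}).
\end{proof}

The next lemma compares two joins with a common factor. The quantity $R(H)$ in its proof is the well-known coronal of $Q(H)$.

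\begin{lemma}\label{join}
Let $X,Y,Y^{\prime}$ be graphs of positive order with $\nu(Y)=\nu(Y^{\prime})$ and $q(X\vee Y^{\prime})\leq q(X\vee Y)$. Put $z=q(X\vee Y)-\nu(X)$, and suppose that all degrees of $Y$ and $Y^{\prime}$ are at most $\Delta$, where $2\Delta<z$. Then, for $0\leq r\leq\Delta$,
\[
e(Y^{\prime})-e(Y)\leq\frac{1}{z-2\Delta}\sum_{v\in V(Y)}(d_{Y}(v)-r)^{2}.
\]
\end{lemma}

\begin{proof}
Take $G=X\vee Y$ and $b=\nu(Y)$. For $H\in\{Y,Y^{\prime}\}$, all eigenvalues of $P_{H}=zI-Q(H)$ are at least $z-2\Delta>0$. Put $R(H)=\mathbf{1}^{T}P_{H}^{-1}\mathbf{1}$. On a vector equal to $\mathbf{x}$ on $X$ and to $\mathbf{u}$ on $H$, the quadratic form of $Q(X\vee H)-qI$ equals
\[
C_{0}+2\omega\mathbf{1}^{T}\mathbf{u}-\mathbf{u}^{T}P_{H}\mathbf{u},
\]
where $\omega=x(V(X))>0$ and $C_{0}$ depends on neither $H$ nor $\mathbf{u}$. Its maximum over $\mathbf{u}$ is $C_{0}+\omega^{2}R(H)$. This is zero for $Y$ and nonpositive for $Y^{\prime}$, so $R(Y^{\prime})\leq R(Y)$.

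Let $\mathbf{g}$ have entries $r-d_{H}(v)$. Then $(z-2r)\mathbf{1}=P_{H}\mathbf{1}-2\mathbf{g}$, whence
\[
(z-2r)^{2}R(H)=b(z-4r)+4e(H)+4\mathbf{g}^{T}P_{H}^{-1}\mathbf{g}.
\]
The result follows from $0\leq\mathbf{g}^{T}P_{H}^{-1}\mathbf{g}\leq\Vert\mathbf{g}\Vert^{2}/(z-2\Delta)$.
\end{proof}

The join of $K_{t-1}$ and an $s$-regular graph may contain $K_{t,s+1}$, so we need a construction.

\begin{lemma}\label{example}
Let $s\geq t-1\geq1$ and $b>3s$. There is a graph $Y_{0}$ of order $b$ such that $\Delta(Y_{0})\leq s$, $e(Y_{0})=\lfloor sb/2\rfloor$, and $K_{t-1}\vee Y_{0}$ is $K_{t,s+1}$-free.
\end{lemma}

\begin{proof}
Put $l=\lfloor s/2\rfloor$. On $\mathbb{Z}_{b}$, join all pairs at cyclic distance at most $l$ by \emph{short} edges. If $s$ is odd, add the matching of \emph{long} edges $\{i,i+\lfloor b/2\rfloor\}$, $0\leq i<\lfloor b/2\rfloor$. The degrees and the size are as required.

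A copy of $K_{t,s+1}$ in $K_{t-1}\vee Y_{0}$ would give a complete bipartite graph $H\subseteq Y_{0}$ of order $s+2$ with both classes nonempty. Since $\Delta(Y_{0})\leq s$, both classes have at least two vertices. If $H$ has a long edge $uv$, then $s$ is odd, so one class has at least three vertices. Then $H$ has a path of three short edges from $u$ to $v$, although $\lfloor b/2\rfloor>3l$. Thus all edges of $H$ are short, and its vertices are pairwise at cyclic distance at most $2l$. As $b>6l$, they lie in an arc of $2l+1\leq s+1$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{numbers}
Let $t\geq2$ and $0<\sigma\leq2^{-t}$, and put
\[
\kappa_{j}=j+\frac{j}{1-2\sigma^{1/(t-j)}}\qquad(1\leq j\leq t-1).
\]
Then $\kappa_{j}\leq\kappa_{t-1}-1/20$ for $j\leq t-2$.
\end{lemma}

\begin{proof}
Put $r=t-j\geq2$, $\rho=\sigma^{1/r}$ and $u=2j\rho/(1-2\rho)$. Then
\[
\kappa_{t-1}-\kappa_{j}=2(r-1)+\frac{2(t-1)\sigma}{1-2\sigma}-u.
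\]
Since $2\rho\leq2^{-j/r}$, we have $u\leq j/(2^{j/r}-1)$. This bound decreases with $j$ and is less than $r/\ln2<1.45r$, which suffices for $r\geq4$. It gives $u<3.85$ for $r=3$, and $u<1.7$ for $r=2$, $j\geq3$.

If $r=j=2$, then $u\leq2$. Either $\rho\leq0.2$ and $u\leq4/3$, or the middle term exceeds $0.24$. If $r=2$ and $j=1$, then $u<2.42$. Either $\rho\leq0.32$ and $u<1.8$, or the middle term exceeds $0.5$.
\end{proof}

For the rest of this section, $F$ satisfies the hypotheses of Theorem \ref{structure}. In particular $\chi(F)\leq3$, and we put $k=k(F)$; note that $k+1\leq f$. A set $T\subseteq V(G)$ is \emph{safe} if every set of at most $f$ vertices of $T$ has at least $f$ common neighbors in $G$. To \emph{rewire $v$ to $T$} is to replace the neighborhood of $v$ by $T\setminus\{v\}$. This is a form of Zykov's symmetrization, a standard tool in spectral extremal problems (see, e.g., \cite{BDT}).

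\begin{lemma}\label{safe}
Let $G$ be $F$-free, and let $T$ be a nonempty safe set. Then $G[T]$ is admissible. Adding a new vertex with neighborhood $T$, or rewiring a vertex to $T$, creates no copy of $F$. If $G$ is $Q$-extremal, then every vertex $v$ satisfies
\begin{equation}
\varphi(T\setminus\{v\})\leq\varphi(\Gamma(v)),\quad\text{where}\quad\varphi(U)=x^{2}(U)+\frac{x(U)^{2}}{q-|U|}.\label{phi}
\end{equation}
\end{lemma}

\begin{proof}
A copy of $F$ in $G[T]\vee\overline{K}_{f}$ uses at most $f$ vertices of $T$, and their common neighbors in $G$ can replace its other vertices. Likewise, in a copy of $F$ through the new vertex, that vertex can be replaced by an unused common neighbor of its neighbors. Rewiring $v$ amounts to adding the new vertex and deleting $v$.

Now give $v$ a neighborhood $U$ and an entry $\xi$, leaving the other entries of $\mathbf{x}$ unchanged. The quadratic form of $Q-qI$ takes the value
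\[
C_{0}+x^{2}(U)+2\xi x(U)-(q-|U|)\xi^{2},
\]
where $C_{0}$ is independent of $U$ and $\xi$. Its maximum over $\xi$ is $C_{0}+\varphi(U)$. This is zero for $U=\Gamma(v)$, and by extremality it is nonpositive for $U=T\setminus\{v\}$.
\end{proof}

\begin{lemma}\label{facts}
Let $G$ be an $F$-free graph of large order $n$.

(a) Admissible graphs of order at most $n$ have average degree $o(\sqrt{n})$. If $k=0$, their maximum degree is less than $f$.

(b) In an admissible graph of order $a$, at most $f4^{f}$ vertices have degree greater than $a/2$.

(c) For fixed $0<\eta\leq1/(2f)$, the set of vertices of $G$ of degree at least $(1-\eta)n$ is safe and has at most $2\eta n$ elements.

(d) The common neighborhood of any $k+1$ vertices of $G$ spans $o(n^{2})$ edges.

(e) For fixed $\varepsilon>0$, only $O(1)$ vertices $v$ of $G$ have $e(\Gamma(v))\geq\varepsilon n^{2}$.
\end{lemma}

\begin{proof}
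If $X$ is admissible and has order $a$, then $X\vee\overline{K}_{a}$ is $F$-free, so
\begin{equation}
e(X)\leq\mathrm{ex}(2a,F)-a^{2}.\label{adm}
\end{equation}
Also, $X$ contains no $K_{k+1,f}$. These two facts give (a). Part (b) is trivial for $a\leq f4^{f}$. For larger $a$, any $4f$ vertices of degree greater than $a/2$ would give a $K_{f,f}$ by Lemma \ref{KST}(i).

The set in (c) is safe, because any $f$ of its vertices have at least $n/2$ common neighbors. If it had more than $2\eta n$ elements, it would induce an admissible graph of minimum degree at least $\eta n$, contrary to (a).

The common neighborhood in (d) is $K_{f,f}$-free, so Lemma \ref{KST}(ii) applies. For (e), apply Lemma \ref{KST}(i) to the edge sets of the graphs $G[\Gamma(v)]$. Among any $\lceil2f/\varepsilon\rceil$ such vertices, some $f$ would have $\Omega(n^{2})$ edges in their common neighborhood, contrary to (d).
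\end{proof}

A complete multipartite graph with at least three classes, of sizes $n_{i}$, has $Q$-index $n+y$, where $y$ is the positive root of
\begin{equation}
\sum_{i}\frac{n_{i}}{y+2n_{i}}=1.\label{multi}
\end{equation}
Indeed, the vector equal to $1/(y+2n_{i})$ on the $i$th class is a positive eigenvector.

\begin{lemma}\label{lower}
Let $G$ be $Q$-extremal for $F$.

(a) For each fixed admissible $X$, we have $y\geq c(X)-o(1)$.

(b) If $k\geq1$, then $y\geq\sqrt{kn}-O(1)$.

(c) If $X$ maximizes $c$ among admissible graphs and $X\vee Y$ is $F$-free, then $\Delta(Y)<f$.
\end{lemma}

\begin{proof}
(a) Let $\mathbf{z}$ be the positive unit eigenvector of $Q(X)+J$, with entry sum $\omega$. Extend it to $X\vee\overline{K}_{n-\nu(X)}$ by the value $\omega/n$. The new vector has squared norm $1+O(1/n)$, and on it the quadratic form of $Q-nI$ equals
\[
\mathbf{z}^{T}Q(X)\mathbf{z}-\nu(X)+\omega^{2}+O(1/n)=c(X)+O(1/n).
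\]

(b) The graph $\overline{K}_{k}\vee T_{2}(n-k)$ is $F$-free. By (\ref{multi}), its $Q$-index $n+y_{0}$ satisfies $k/(y_{0}+2k)\leq y_{0}/(n-k-1)$.

(c) The positive matrix $Q(X\vee K_{1})+J$ has $Q(X)+I+J$ as a proper principal submatrix. Hence $c(X\vee K_{1})>c(X)$, and $X\vee K_{1}$ is not admissible. So $Y$ contains no $K_{1,f}$.
\end{proof}

\section{Proof of Theorem \ref{Kst}}

\begin{proof}[Proof of Theorem \ref{Kst}]
(i) Implied constants depend only on $\varepsilon$, and $n$ is large. Note that $t\leq\log_{2}n$. Put $\sigma=s/n$, $a=t-1$ and $b=n-a$. Let $\kappa=\kappa_{t-1}$ be as in Lemma \ref{numbers}, so that $2\leq\kappa\leq3t$. Let $G$ be $Q$-extremal.

Since $b>3s$, Lemma \ref{example} provides the $K_{t,s+1}$-free graph $K_{a}\vee Y_{0}$. Put $\omega=a/(1-2\sigma)$, and take the vector equal to $1$ on $K_{a}$ and to $\omega/n$ on $Y_{0}$. Its squared norm is $a+O(t^{2}/n)$, and on it the quadratic form of $Q-nI$ equals
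\[
a(a-2)+2a\omega-(1-2\sigma)\omega^{2}+O(t^{3}/n)=a(\kappa-2)+O(t^{3}/n).
\]
Therefore
\begin{equation}
y+2\geq\kappa-O(t^{3}/n).\label{lowK}
\end{equation}

Let $A$ be the set of vertices of $G$ of degree at least $n-n^{3/4}$. Put $B=V\setminus A$ and $j=|A|$. Any $t$ vertices of $A$ would have more than $s$ common neighbors, so $j\leq t-1$. Set
\[
r=t-j,\qquad\rho=\sigma^{1/r},\qquad\xi=tn^{-1/4},\qquad M=\lceil n^{1/4}\rceil.
\]

Fewer than $M$ vertices of $B$ have degree at least $(\rho+3\xi)n$. Indeed, each such vertex has at least $(\rho+2\xi)n$ neighbors that are adjacent to all of $A$. Given $M$ such vertices, Lemma \ref{KST}(i) would supply $r$ of them which, together with $A$, have at least $(\rho+\xi)^{r}n>s$ common neighbors.

By (\ref{eig}), $x_{w}\leq Sn^{-3/4}$ for $w\in B$. Hence
\[
D(B)\leq\frac{2n}{|B|}\left((\rho+3\xi)x(B)+MSn^{-3/4}\right)=2\rho x(B)+O(\xi)S.
\]
Now (\ref{one}) gives $(1-2\rho)x(B)\leq x(A)+O(\xi)S$. Since $2\rho\leq(1+\varepsilon)^{-1/t}$, we have $1/(1-2\rho)=O(t)$. As $t\xi=O(n^{-1/5})$, it follows that
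\[
\left(1-O(n^{-1/5})\right)S\leq\left(1+\frac{1}{1-2\rho}\right)x(A).
\]
In particular, $j\geq1$. Put $m_{v}=n-1-d(v)$. By (\ref{eig}), $x_{v}\leq S/(y+2+m_{v})$. Using (\ref{lowK}), we obtain
\[
1-O(n^{-1/5})\leq\frac{\kappa_{j}}{j}\sum_{v\in A}\frac{1}{\kappa+m_{v}}.
\]
If $j\leq t-2$, the right side is at most $1-1/(20\kappa)$, by Lemma \ref{numbers}. If $j=t-1$ and some $v\in A$ has $m_{v}\geq1$, it is at most $1-1/(j(\kappa+1))$. Both are impossible, because $j$ and $\kappa$ are $O(\log n)$. So $G$ has $t-1$ dominating vertices. Thus $G=K_{t-1}\vee Y$, and $\Delta(Y)\leq s$ since $G$ is $K_{t,s+1}$-free.

Put $g=sb-2e(Y)$ and $g_{0}=sb-2e(Y_{0})\in\{0,1\}$, so that $g\geq g_{0}$. Apply Lemma \ref{join} to $Y$ and $Y_{0}$, with both of its parameters $r$ and $\Delta$ equal to $s$. Since $q-a\geq b$, we get
\[
g-g_{0}\leq\frac{2g\min\{g,s\}}{b-2s}.
\]
From $n\geq4(1+\varepsilon)s$ we have $2s/(b-2s)\leq1/(1+\varepsilon)$ for large $n$. Hence $g=O(1)$. The same inequality then gives $g-g_{0}=O(1/n)$, so $g=g_{0}$, as required.

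Finally, the right side $q^{\ast}$ of (\ref{FNP}) is the largest eigenvalue of
\[
\begin{pmatrix}
n+a-2 & b\\
a & a+2s
\end{pmatrix}.
\]
A positive eigenvector of this matrix lifts to a positive vector $\mathbf{u}$ with $Q(K_{a}\vee Y)\mathbf{u}\leq q^{\ast}\mathbf{u}$ whenever $\Delta(Y)\leq s$. Equality holds exactly when $Y$ is $s$-regular. The Perron--Frobenius theorem now gives (\ref{FNP}) and its case of equality.

(ii) Put $\rho=\sigma^{1/t}\geq1/2$ and fix a small $\delta>0$. Consider the random graph with edge probability $\rho-\delta$. By Chernoff's bound, with high probability every $t$ of its vertices have at most $s$ common neighbors, and its average degree is $(\rho-\delta+o(1))n$. The $Q$-index is at least twice the average degree, which gives the lower bound.

Conversely, suppose that $G$ is $K_{t,s+1}$-free and $q\geq(2\rho+3\delta)n$. Then $x_{v}=O(S/n)$ for all $v$, by (\ref{eig}). By Lemma \ref{KST}(i), only $O(1)$ vertices have degree greater than $(\rho+\delta)n$. Hence
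\[
qS=2\sum_{v}d(v)x_{v}\leq2(\rho+\delta)nS+O(S),
\]
a contradiction for large $n$. The last assertion follows from $q^{\ast}=(\max\{1,2\sigma\}+o(1))n$.
\end{proof}

\section{Proofs of Theorems \ref{structure}, \ref{sparse} and \ref{dense}}

Let $F$ be as in Theorem \ref{structure}, and put $k=k(F)$. We consider a sequence of $Q$-extremal $F$-free graphs $G$ with $n\rightarrow\infty$. For each of the three theorems, it is enough to show that every such sequence has a subsequence satisfying the conclusion. Indeed, if the theorem failed, counterexamples for larger and larger constants would form a sequence with no such subsequence.

We therefore pass to subsequences freely, and may assume that either $S^{2}=o(n)$ or $S^{2}\geq\delta n$ for a fixed $\delta>0$. The next two lemmas treat these cases. All estimates involving a vertex are uniform in that vertex.

\begin{lemma}\label{concentrated}
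Let $S^{2}=o(n)$. Then $k=0$, and along a subsequence $G=X\vee Y$, where $\Delta(X),\Delta(Y)<f$ and one of the following holds:

(a) $X$ is a fixed graph that maximizes $c$ among admissible graphs;

(b) both $X$ and $Y$ are admissible, and $\max_{v}x_{v}\rightarrow0$.
\end{lemma}

\begin{proof}
Put $M=f4^{f}$ and $\eta=1/(24M)$. Let $A$ be the set of vertices of degree at least $(1-\eta)n$, and put $B=V\setminus A$ and $a=|A|$. By Lemma \ref{facts}(c), $A$ is safe and $a\leq2\eta n$. By (\ref{eig}),
\begin{equation}
x_{w}\leq\frac{S}{\eta n}\quad(w\in B),\qquad x^{2}(B)\leq\frac{S^{2}}{\eta n}=o(1).\label{small}
\end{equation}
In particular $A$ is nonempty, and $G[A]$ is admissible. We may assume that $\mu=\max_{v}x_{v}$ converges.

\medskip
\emph{Case 1: $\mu$ has a positive limit.} If $k\geq1$, then $\mu\leq S/y=o(1)$ by Lemma \ref{lower}(b). So $k=0$. Let $x_{u}=\mu$. Then $n-d(u)\leq S/\mu=o(n)$, so $u\in A$, and $e(G)=o(n^{2})$ by Lemma \ref{facts}(d). By (\ref{small}) we have $D(B)=o(S)$, and (\ref{one}) gives
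\[
x(B)\leq x(A)+o(S).
\]
Thus $S\leq3x(A)\leq3\sqrt{a}$. On the other hand, $d_{A}(u)<f$, so $a\leq S/\mu+f$. Consequently $a$ and $S$ are bounded.

We may now assume that $G[A]$ is a fixed graph and that each entry of $\mathbf{x}$ on $A$ converges. Let $U$ consist of the vertices whose entries have a positive limit, and put $X=G[U]$. Then $X$ is admissible, $x^{2}(U)\rightarrow1$, and $x(V\setminus U)\leq x(U)+o(1)$. For $v\in U$, let $m_{v}$ be the number of its non-neighbors outside $U$. The eigenequation at $v$ gives
\[
(y+|U|+m_{v})x_{v}\leq d_{U}(v)x_{v}+x(\Gamma(v)\cap U)+x(U)+o(1).
\]
Multiplying by $x_{v}$ and summing over $U$, we obtain
\[
y+\sum_{v\in U}m_{v}x_{v}^{2}\leq c(X)+o(1).
\]
By Lemma \ref{lower}(a), $X$ maximizes $c$ among admissible graphs, and every $m_{v}$ is zero for large $n$. So $G=X\vee Y$. The degree bounds follow from Lemmas \ref{facts}(a) and \ref{lower}(c), and (a) holds.

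\medskip
\emph{Case 2: $\mu\rightarrow0$.} For $w\in B$, inequality (\ref{phi}) with $T=A$ gives
\[
x^{2}(A\setminus\Gamma(w))\leq x^{2}(B)+\frac{S^{2}}{\eta n}=o(1).
\]
Hence the common neighborhood $N$ of any $f$ vertices of $B$ has $x^{2}(N)=1-o(1)$. As $\mu\to0$, this forces $|N|\to\infty$. So $B$ is safe and $G[B]$ is admissible.

Suppose that $k\geq1$. Lemma \ref{facts}(a) and (\ref{small}) give $D(B)=o(S/\sqrt{n})$, so $x(A)\geq S/3$ by (\ref{one}). A vertex $v\in A$ with $d_{A}(v)\leq a/2$ has $x_{v}\leq2S/a$. By Lemma \ref{facts}(b), at most $M$ other vertices lie in $A$, and each has $x_{v}\leq S/y$. Using Lemma \ref{facts}(a) again, we get
\[
aD(A)\leq o(\sqrt{n})S+\frac{2MaS}{y}.
\]
Now (\ref{two}), with $Z$ empty, gives
\[
y\leq o(\sqrt{n})+\frac{6Ma}{y}\leq o(\sqrt{n})+\frac{n}{2y}.
\]
This contradicts Lemma \ref{lower}(b). Therefore $k=0$.

It follows that $G[A]$ and $G[B]$ have maximum degree less than $f$. Hence $y\leq2f$, and $x_{w}\leq2S/n$ for $w\in B$. Since $x^{2}(A)\to1$ and $\mu\to0$, we have $a\rightarrow\infty$. So $D(A)=o(S)$, and $x(B)\geq S/3$ by (\ref{one}). For $v\in A$ we conclude that
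\[
x_{v}\geq\frac{S/3-2\eta S}{2f+\eta n}\geq\frac{S}{5\eta n}.
\]
Suppose that some $w\in B$ has a non-neighbor in $A$, and rewire $w$ to $A$. In the sum $\sum_{uv\in E}(x_{u}+x_{v})^{2}$ we gain at least $S^{2}/(5\eta n)^{2}$ and lose at most $16fS^{2}/n^{2}$. The gain is larger, contrary to extremality. Thus $G=G[A]\vee G[B]$, and (b) holds.
\end{proof}

\begin{lemma}\label{spread}
Let $S^{2}\geq\delta n$ for a fixed $\delta>0$. Along a subsequence there are partitions $V=W\cup A\cup B$ and constants $\alpha,\beta>0$ such that:

(a) $|W|=k$, and every vertex of $W$ is adjacent to all of $A\cup B$ and has its entry bounded away from zero;

(b) $|A|\sim\alpha n$ and $|B|\sim\beta n$, with $\alpha=\beta=1/2$ if $k\geq1$; moreover, $x_{v}\sim S/(2\alpha n)$ on $A$ and $x_{v}\sim S/(2\beta n)$ on $B$;

(c) $G[A]$ and $G[B]$ have maximum degree less than $f$, and only $O(1)$ edges between $A$ and $B$ are missing.
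\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $x(U)\leq\sqrt{|U|}$. So $S=\Theta(\sqrt{n})$, and $x(U)=o(S)$ whenever $|U|=o(n)$.

\medskip
\emph{Step 1: an approximate bipartition.} We use a weighted form of the bound of Merris that underlies \cite{FNP13,Yuan}. Let $\overline{e}(u)$ be the number of non-adjacent pairs between $\Gamma(u)$ and $V\setminus\Gamma(u)$. The degree vector $\mathbf{d}$ satisfies
\[
(Q\mathbf{d})_{u}=nd(u)+2e(\Gamma(u))-\overline{e}(u).
\]
Taking the inner product with $\mathbf{x}$ and using (\ref{eig}), we get
\[
\frac{yqS}{2}=\sum_{u}x_{u}\left(2e(\Gamma(u))-\overline{e}(u)\right).
\]
By Lemma \ref{facts}(e), $\sum_{u}x_{u}e(\Gamma(u))=o(n^{2}S)$. As $y\geq0$, it follows that $y=o(n)$ and $\sum_{u}x_{u}\overline{e}(u)=o(n^{2}S)$.

Put $\gamma=\min\{\delta/100,1/(2f)\}$. By Lemma \ref{facts}(c), the entries of the vertices of degree at least $(1-\gamma)n$ sum to at most $\sqrt{2\gamma n}$. By (\ref{eig}), a vertex of degree at most $\gamma n$ has entry at most $2\sqrt{\gamma/n}$. Together these two classes contribute at most $S/2$ to $S$. So some vertex $u$ satisfies
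\[
\gamma n<d(u)<(1-\gamma)n,\qquad e(\Gamma(u))+\overline{e}(u)=o(n^{2}).
\]

Put $B_{0}=\Gamma(u)$ and $A_{0}=V\setminus B_{0}$. We may assume that $|A_{0}|/n\rightarrow\alpha$ and $|B_{0}|/n\rightarrow\beta$, where $\alpha,\beta>0$ and $\alpha+\beta=1$. Almost every vertex of $B_{0}$ is adjacent to almost all of $A_{0}$, so $e(A_{0})=o(n^{2})$ by Lemma \ref{facts}(e). Thus $G$ differs in $o(n^{2})$ pairs from the complete bipartite graph with classes $A_{0}$ and $B_{0}$. Discarding $o(n)$ vertices, we obtain $A_{1}\subseteq A_{0}$ and $B_{1}\subseteq B_{0}$ whose vertices each lie in $o(n)$ of these pairs.

For $v\in A_{1}$, the eigenequation gives $x_{v}=(x(B_{0})+o(S))/(\alpha n)$. Summing over $A_{1}$, we get $x(A_{0})=x(B_{0})+o(S)$. So both sums are asymptotic to $S/2$, and
\begin{equation}
x_{v}\sim\frac{S}{2\alpha n}\quad(v\in A_{1}),\qquad x_{v}\sim\frac{S}{2\beta n}\quad(v\in B_{1}).\label{entries}
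\end{equation}
For any vertex $v$, put $\alpha_{v}=d_{A_{0}}(v)/|A_{0}|$ and $\beta_{v}=d_{B_{0}}(v)/|B_{0}|$. Then
\begin{equation}
x(\Gamma(v))=(\alpha_{v}+\beta_{v}+o(1))\frac{S}{2},\qquad q-d(v)=(1-\alpha\alpha_{v}-\beta\beta_{v}+o(1))n.\label{nbhd}
\end{equation}

\medskip
\emph{Step 2: the exceptional vertices.} Put $\eta=\min\{\alpha,\beta\}/(4f)$, and let $W$ be the set of vertices of degree at least $(1-\eta)n$. The common neighborhood of $k+1$ of them would contain at least half of $A_{0}$ and half of $B_{0}$, contrary to Lemma \ref{facts}(d). So $|W|\leq k$. Outside $W$ all entries are $O(n^{-1/2})$.

The set $W\cup B_{1}$ is safe, as any $f$ of its vertices have linearly many common neighbors in $A_{0}$. Define
\[
h(\xi,\zeta)=\frac{\xi}{\alpha}+\frac{\zeta}{\beta}+\frac{(\xi+\zeta)^{2}}{1-\alpha\xi-\beta\zeta}.
\]
For $v\notin W$, formulas (\ref{entries}) and (\ref{nbhd}) give
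\begin{align*}
\varphi(\Gamma(v))&=x^{2}(W\cap\Gamma(v))+\frac{S^{2}}{4n}h(\alpha_{v},\beta_{v})+o(1),\\
\varphi((W\cup B_{1})\setminus\{v\})&=x^{2}(W)+\frac{S^{2}}{4n}\left(\frac{1}{\alpha}+\frac{1}{\beta}\right)+o(1).
\end{align*}
By (\ref{phi}),
\begin{equation}
0\leq x^{2}(W\setminus\Gamma(v))\leq\frac{S^{2}}{4n}\left(h(\alpha_{v},\beta_{v})-\frac{1}{\alpha}-\frac{1}{\beta}\right)+o(1).\label{key}
\end{equation}

Both $h(\xi,0)$ and $h(0,\xi)$ increase strictly on $[0,1]$ and equal $1/\alpha+1/\beta$ at $\xi=1$. By continuity and (\ref{key}), there is a fixed $\varepsilon\in(0,1/2)$ such that, for large $n$ and $v\notin W$,
\[
\min\{\alpha_{v},\beta_{v}\}\leq\varepsilon\quad\text{implies}\quad\max\{\alpha_{v},\beta_{v}\}>1-\frac{1}{4f}.
\]
Let $Z$ be the set of vertices with $\min\{\alpha_{v},\beta_{v}\}>\varepsilon$. Then $W\subseteq Z$, and $|Z|=O(1)$ by Lemma \ref{facts}(e). Split $V\setminus Z$ into the set $A$ of vertices with $\beta_{v}>1-1/(4f)$ and the set $B$ of vertices with $\alpha_{v}>1-1/(4f)$. Both sets are safe, and $A_{1}\subseteq A$, $B_{1}\subseteq B$.

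Suppose that $k\geq1$. By Lemma \ref{facts}(a), $D(A)+D(B)=o(1)$. Also $x(Z)=x(W)+o(1)$, and the left side of (\ref{two}) is asymptotic to $yS/(2\alpha\beta n)$. Hence (\ref{two}) and (\ref{eig}) give
\[
y\leq(4\alpha\beta+o(1))\sum_{w\in W}\frac{n}{y+n-d(w)}+o(\sqrt{n}).
\]
We know that $y\geq\sqrt{kn}-O(1)$, $|W|\leq k$ and $4\alpha\beta\leq1$. The last inequality therefore forces
\[
\alpha=\beta=\frac{1}{2},\qquad|W|=k,\qquad y\sim\sqrt{kn},\qquad n-d(w)=o(\sqrt{n})\quad(w\in W).
\]
In particular, for $w\in W$ the entry $x_{w}\sim S/\sqrt{kn}$ is bounded away from zero.

Now let $k\geq0$ be arbitrary; if $k=0$, then $W$ is empty. For $v\notin W$, Lemma \ref{facts}(d) applied to $W\cup\{v\}$ gives $\min\{\alpha_{v},\beta_{v}\}=o(1)$. Hence $Z=W$, and (\ref{key}) yields
\[
\max\{\alpha_{v},\beta_{v}\}=1-o(1),\qquad x^{2}(W\setminus\Gamma(v))=o(1).
\]
The second estimate shows that $v$ is adjacent to all of $W$, which proves (a). The first, with (\ref{eig}) and (\ref{nbhd}), proves (b).

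\medskip
\emph{Step 3: degrees and missing edges.} Every vertex of $A$ has $o(n)$ non-neighbors in $B$, and conversely. Suppose that $v\in A$ has $f$ neighbors in $A$. These neighbors and $v$ have $f$ common neighbors in $B$. Together with $W$ this gives a $K_{k+1,f,f}$, which is impossible. So $\Delta(G[A])<f$, and likewise $\Delta(G[B])<f$.

Let $v\in A$ have $m_{v}$ non-neighbors in $B$, and rewire it to the safe set $W\cup B$. In the quadratic form of $Q$ at $\mathbf{x}$ we gain at least $m_{v}x_{v}^{2}$ and, by (b), lose at most $(4+o(1))fx_{v}^{2}$. Hence $m_{v}<5f$. The same bound holds for the vertices of $B$.

The final argument follows the symmetrization method of Simonovits \cite{Sim74}. Call a connected graph of order at most $f$ \emph{rare} if $G[A]$ does not contain $6f^{2}$ disjoint copies of it. Each copy of a rare graph meets a fixed maximal family of disjoint copies. Since $\Delta(G[A])<f$, the copies of rare graphs in $G[A]$ cover only $O(1)$ vertices.

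Suppose that an uncovered vertex $v\in A$ has a non-neighbor $w\in B$. By extremality, $G+vw$ contains a copy $F^{\prime}$ of $F$, which uses $vw$. Let $P$ be the component containing $v$ of the subgraph of $F^{\prime}$ induced on $V(F^{\prime})\cap A$. Then $P$ is not rare. Of $6f^{2}$ disjoint copies of $P$ in $G[A]$, at most $f$ meet $F^{\prime}$, and at most $5f^{2}$ contain a non-neighbor of a vertex of $V(F^{\prime})\cap B$. Replacing $P$ by one of the remaining copies gives a copy of $F$ in $G$, a contradiction. So only $O(1)$ vertices of $A$ have non-neighbors in $B$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Along a subsequence, Lemma \ref{concentrated} or Lemma \ref{spread} applies. Each gives the required form of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
The graph $K_{1}\vee T_{2}(n-1)$ has $n^{2}/4+n/2-O(1)$ edges, so it contains $F$. Hence $k=0$. By (\ref{adm}), admissible graphs have a bounded number of edges.

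Suppose that Lemma \ref{concentrated}(b) or Lemma \ref{spread} applies. Then $V$ splits into two sets that induce admissible graphs, and $\max_{v}x_{v}\rightarrow0$. In $q=\sum_{uv\in E(G)}(x_{u}+x_{v})^{2}$, the edges between the two sets contribute at most $n$, and the other edges contribute $o(1)$. If $\tau(F)\geq3$, then $K_{2}$ is admissible and $c(K_{2})=2$, which contradicts Lemma \ref{lower}(a). If $\tau(F)=2$, then admissible graphs have no edges. So $G$ is bipartite, and $q\geq n$ forces it to be complete bipartite.

Otherwise Lemma \ref{concentrated}(a) applies, and it gives (a). Let $Y^{\prime}$ attain the maximum $m$ in (b). By Lemma \ref{lower}(c), $\Delta(Y^{\prime})<f$. Lemma \ref{join}, with $r=0$ and $\Delta=f-1$, gives
\[
m-e(Y)\leq\frac{2(f-1)e(Y)}{n-O(1)}.
\]
Since $2e(Y)\leq(f-1)n$, the right side is less than $f^{2}$ for large $n$. If $m\leq n/(2f)$, it is less than $1$.
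\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
The graph $F$ becomes bipartite after at most one edge is deleted, so Theorem \ref{sparse} applies. An admissible graph of order greater than $r$ has no edges, and hence has $c(X)=0$. A graph of order at most $r$ is admissible and has $c(X)\leq2r-2$, with equality only for $K_{r}$. Thus $X=K_{r}$. If $F\subseteq S_{n,r}^{+}$, then $Y$ has no edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
The graph $K_{r,f,f}$ is $F$-free, whereas $\overline{K}_{r+1}\vee T_{2}(n-r-1)$ has more than $\mathrm{ex}(n,F)$ edges. So $F$ satisfies the hypotheses of Theorem \ref{structure}, with $k=r\geq1$. Lemma \ref{concentrated} excludes $S^{2}=o(n)$, and we may take $W,A,B$ from Lemma \ref{spread}, with $|A|\leq|B|$.

Let $G^{\ast}$ be the $F$-free graph $K_{r}\vee K_{|A|,|B|}$ on this partition. Let $i$ count the edges of $G$ outside $G^{\ast}$, and let $m$ count the edges of $G^{\ast}$ outside $G$. Then $m=O(1)$.

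Add to $G$, one at a time, $|B|-|A|$ vertices joined to the safe set $W\cup B$. The resulting graph $G^{\prime}$ is $F$-free and has $e(K_{r}\vee K_{|B|,|B|})+i-m$ edges. By hypothesis, either $i<m$ or $G^{\prime}$ is isomorphic to $K_{r}\vee K_{|B|,|B|}$.

Suppose that $i<m$. By Lemma \ref{spread}, each of the $i$ edges $uv$ has $(x_{u}+x_{v})^{2}\sim4S^{2}/n^{2}$, and each of the $m$ edges has $(x_{u}+x_{v})^{2}\geq(4-o(1))S^{2}/n^{2}$. As $m$ is bounded, $\mathbf{x}^{T}Q(G^{\ast})\mathbf{x}>q$, a contradiction.

So $G$ can be made bipartite by deleting $r$ vertices. By extremality, $G=K_{r}\vee K_{a,b}$ for some $a,b\geq1$ with $a+b=n-r$. For $y>0$ the function $\xi\mapsto\xi/(y+2\xi)$ is strictly concave. Hence (\ref{multi}) shows that the $Q$-index of such a graph is largest exactly when $|a-b|\leq1$.
\end{proof}

It remains to show that the error term in Theorem \ref{structure} cannot be relaxed. Take $F=K_{2,4,4}$. Then $k(F)=1$ and $\mathrm{ex}(n,F)=n^{2}/4+O(n^{3/2})$, see \cite{ES}. Every $K_{2,4}$-free graph is admissible, and F\"uredi \cite{Fur} constructed such graphs of order $a$ with $(\sqrt{3}/2+o(1))a^{3/2}$ edges. Take $a=\lfloor n/2\rfloor$ and join this graph to $\overline{K}_{n-a}$. The resulting $F$-free graph $G$ satisfies
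\[
q(G)\geq\frac{4e(G)}{n}=n+\left(\sqrt{3/2}+o(1)\right)\sqrt{n}.
\]
On the other hand, (\ref{multi}) gives $q(K_{1,a,b})\leq n+\sqrt{n}$ whenever $a+b=n-1$. So every graph of the form in Theorem \ref{structure} with $\nu(W)=1$ has $Q$-index at most $n+\sqrt{n}+2f$, and for large $n$ none of them is $Q$-extremal for $K_{2,4,4}$.

\end{document}
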